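# The Classical Origin of the Exact Anyon Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the classical orbits that underlie the exactly known eigenstates of $N$ anyons in an oscillator potential. For every $N$ and every fractional statistics we prove two things. (a) Each of the two exact families lives on a closed cone in phase space, which is independent of the statistics and fills the fraction $1/N!$ of every energy shell. (b) Every orbit in the cone is a limit of exact eigenstates, and the remaining eigenstates avoid its interior. For $N\ge3$ the collective orbits are a null subset of the cone, and the cone is strictly smaller than the set of orbits on which all pairs rotate in the same sense. For three anyons we obtain the cone in closed form.

## I. Introduction

Identical particles in a plane may obey fractional statistics [1]. For $N$ such anyons in an oscillator potential the Lagrangian is

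$$L=\tfrac12\sum_k\left(|\dot z_k|^2-|z_k|^2\right)-\hbar\alpha\dot\Theta,\qquad \Theta=\sum_{i<j}\arg z_{ij},\tag{1}$$

where $z_k\in\mathbb C$ and $z_{ij}=z_i-z_j$. The last term is a total derivative, so the orbits are

$$z_k(t)=a_ke^{it}+\bar b_ke^{-it}.\tag{2}$$

We use $y=(a,b)\in\mathbb C^{2N}$ as phase space coordinates. The position is $z=a+\bar b$, the velocity is $p=i(a-\bar b)$, the energy is $|y|^2$, and the flow is $y\mapsto e^{it}y$. Liouville measure is a multiple of Lebesgue measure $dy$. The angular momentum $\vec r_{ij}\times\vec p_{ij}$ of a pair is

$$\ell_{ij}=|a_{ij}|^2-|b_{ij}|^2 .$$

The quantum spectrum has two parts. There are two families of exact solutions, with energies linear in $\alpha$ and slopes $\pm M$, where $M=N(N-1)/2$ [2,3]. The other levels, called missing, are known mainly from numerical work [4].

Two classical explanations of the exact solutions have been given. Date and Murthy [5], and the later review [6], trace them to the collective orbits, on which the configuration only rotates and dilates. These have $b=\lambda\bar a$ with $\lambda\in\mathbb C$. Semiclassical counting [7,8] instead associates the slopes $\pm M$ with the orbits on which all $\ell_{ij}$ have one sign. Ref. [8] offers this as a qualitative picture and does not claim that it gives the right multiplicities.

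This leaves two questions. First, which orbits carry the exact solutions? The complete families [3] form a positive fraction of the spectrum, whereas for $N\ge3$ the collective orbits have measure zero. Second, are the exact and the missing states separated in phase space, as Percival proposed for regular and irregular states in general [9]?

We answer both questions. In Section II we represent the exact states isometrically by polynomials in $y$. In Section III we construct a cone $\Omega$ and establish its geometry. In Section IV we prove that, as $\hbar\to0$, the projection on an exact family becomes the indicator function of $\Omega$. By scaling, this is the high energy limit at fixed $\hbar$. In Section V we compute $\Omega$ for three anyons.

The use of a plurisubharmonic envelope and its contact set comes from the theory of Bergman kernels [10,11]. The three-body calculation uses the spherical Schwarz function, as in the electrostatic problem of Ref. [12]. To our knowledge, the phase space region of the exact anyon states has not been determined before.

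## II. Exact Solutions

Let $X(z)=\prod_{i<j}z_{ij}$ and $Q=\{z:X(z)\ne0\}$. For $\gamma\ge0$ let

$$H_\gamma=\tfrac12\sum_k(-i\hbar\nabla_k+\hbar\gamma\nabla_k\Theta)^2+\tfrac12|z|^2$$

be the Friedrichs extension from $C_c^\infty(Q)$. Anyons are described by $H_\alpha$ on symmetric functions, with $0<\alpha<2$. It is convenient to leave $\gamma$ free and to impose the symmetry at the end.

Write $\psi=(\pi\hbar)^{-N/2}e^{-i\gamma\Theta}e^{-|z|^2/2\hbar}u$ and $\|u\|=\|\psi\|$. On the multivalued function $u$,

$$H_\gamma=N\hbar+\sum_k(A_k^\dagger A_k+B_k^\dagger B_k),$$

$$A_k=\hbar\partial_k,\quad A_k^\dagger=z_k-\hbar\bar\partial_k,\quad B_k=\hbar\bar\partial_k,\quad B_k^\dagger=\bar z_k-\hbar\partial_k .$$

The classical limits of $A_k^\dagger$ and $B_k^\dagger$ are $a_k$ and $b_k$. Define

$$c_m=\sum_ka_k^mb_k,\qquad w(y)=(a_1,\dots,a_N,c_0,\dots,c_{N-1}),\qquad \mathcal R=\mathbb C[w].$$

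The map $y\mapsto w$ has Jacobian $\pm X(a)$ and is biholomorphic where $X(a)\neq0$. The ring $\mathcal R$ contains every $c_m$, and by Cramer's rule it contains $X(a)b_k$. It is stable under $\partial/\partial b_k$.

For $F\in\mathcal R$ put

$$u_F=F(A^\dagger,B^\dagger)X^\gamma=X^\gamma\,(e^{-\hbar K}F)(z,\bar z),$$

$$K=\sum_k\partial_{a_k}\partial_{b_k}+\gamma\sum_{i<j}\frac{\partial_{b_i}-\partial_{b_j}}{a_{ij}} .$$

The operator $K$ preserves $\mathcal R$. Indeed $Ka_k=0$, and $Kc_m$ is a polynomial in $a$. The expression $K(FG)-FKG-GKF$ is a derivation in each argument, and on the pairs $(a_k,a_l)$, $(a_k,c_m)$, $(c_m,c_n)$ it equals $0$, $a_k^m$, $(m+n)c_{m+n-1}$. Since $K$ lowers the degree in $b$, the function $u_F$ is $X^\gamma$ times a polynomial.

For $\gamma>0$, cutting $u_F$ off at $|z_{ij}|=\delta$ changes it by $O(\delta^\gamma)$ in the form norm. Hence the corresponding $\psi_F$ lies in the form domain, and integrations by parts among these functions have no boundary terms. For $\gamma=0$ there is no singularity. If $F$ is homogeneous of degree $n$ in $y$, then $\psi_F$ is an eigenfunction with energy $\hbar(N+n+\gamma M)$.

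The two exact families [3] are the following.

(a) The space $\mathcal E_+$ is the closed span of the $\psi_F$ with $F$ symmetric and $\gamma=\alpha$.

(b) The space $\mathcal E_-$ is the image of the same space for $\gamma=2-\alpha$ under $\psi\mapsto e^{-2i\Theta}\bar\psi$. This antiunitary map carries $H_{2-\alpha}$ into $H_\alpha$.

The regular solutions listed in Ref. [5] are those in which no $c_m$ with $m\ge2$ occurs. An overlap between eigenfunctions of the two families is continuous in $\alpha$, and it vanishes whenever the energies differ. Hence $\mathcal E_+\perp\mathcal E_-$. We call the eigenstates orthogonal to both families the missing states.

We next compute the norms. Introduce the measure

$$d\nu_F=(\pi\hbar)^{-2N}|X(a)|^{2\gamma}|F(y)|^2e^{-|y|^2/\hbar}\,dy ,$$

and let $\langle F,G\rangle$ be the inner product with the same weight. From the definition of $u_F$,

$$A_k^\dagger u_F=u_{a_kF},\qquad B_ku_F=u_{\hbar\partial F/\partial b_k}.\tag{3}$$

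Let $F$ and $G$ be homogeneous in $b$, of degrees $d$ and $d'$. Since $\sum_k B_k^\dagger B_ku_F=\hbar d\,u_F$,

$$\hbar d\,\langle u_F,u_G\rangle=\sum_k\langle B_ku_F,B_ku_G\rangle=\hbar d'\langle u_F,u_G\rangle .$$

The same relation holds for $\langle F,G\rangle$, with $B_k$ replaced by $\hbar\partial_{b_k}$. Both products therefore vanish if $d\ne d'$. They agree if $d=d'=0$, because then $u_F=X^\gamma F(z)$. Induction on $d$, using (3), gives

$$\langle u_F,u_G\rangle=\langle F,G\rangle\qquad(F,G\in\mathcal R).\tag{4}$$

The case $d=0$ is the familiar inner product of the lowest Landau level [13].

Let $x=(a^0,b^0)$. We apply the commutation relation $[A_k,A_k^\dagger]=\hbar$, then (3) and (4), and then integrate by parts in $b$. The result is

$$\sum_k\left(\|(A_k-\bar a^0_k)u_F\|^2+\|(B_k-\bar b^0_k)u_F\|^2\right)=\int\left(|y-x|^2-2N\hbar\right)d\nu_F .\tag{5}$$

## III. The Solvable Region

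### Definition

Let $\mathcal P$ be the set of plurisubharmonic (psh) functions $v$ on $w$-space such that $v(w(y))\le|y|^2$ for all $y$. Every point of $w$-space is the centre of a linear disc whose boundary avoids $X=0$. By the maximum principle, $\mathcal P$ is locally bounded above. The upper semicontinuous regularisation $\Phi$ of its supremum is therefore psh.

The bound $\Phi(w(y))\le|y|^2$ holds by continuity where $X(a)\ne0$. It extends to all $y$ by the submean inequality. Thus $\Phi$ is the largest element of $\mathcal P$. We write $\Phi(y)$ for $\Phi(w(y))$ and define

$$\Omega=\{y:\Phi(y)=|y|^2\}.\tag{6}$$

This is a closed set, and it involves neither $\alpha$ nor $\hbar$.

By maximality, $\Phi$ is invariant under permutations, under complex conjugation, and under separate phase rotations of $a$ and $b$. It also satisfies $\Phi(\lambda y)=|\lambda|^2\Phi(y)$. Hence $\Omega$ is a cone and a union of orbits.

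We have $\Phi\ge|a|^2\ge0$. For any polynomial $l(w)$, composing $\Phi$ with the scaling by $e^{l(w)}$ shows that $|e^l|^2\Phi$ is psh. It follows that $\log\Phi$ is psh.

### Inner and outer bounds

For $|\lambda|\le1$ the function

$$2\,\mathrm{Re}(\bar\lambda c_1)+(1-|\lambda|^2)|a|^2=|y|^2-|b-\lambda\bar a|^2$$

belongs to $\mathcal P$. So $\Omega$ contains the collective orbits $b=\lambda\bar a$ with $|\lambda|\le1$.

Now let $y\in\Omega$. Define $y(t)$ by $a_{ij}\to ta_{ij}$ and $b_{ij}\to b_{ij}/t$, keeping $a_i+a_j$, $b_i+b_j$ and the other particles fixed. The poles cancel in $c_m$, so $w(y(t))$ is a polynomial in $t$. The maximum principle on $|t|\le r$ gives $|y|^2\le|y(r)|^2$ for $r>1$. Differentiating at $r=1$ we get

$$\ell_{ij}\ge0\quad\text{on }\Omega.\tag{7}$$

If $c_0=c_1=0$, the same argument applies to $y(t)=(ta,b/t^2)$ and gives

$$|a|^2\ge2|b|^2.\tag{8}$$

By (7), $X(a)\ne0$ on $\Omega\cap T^*Q$. Interior points of $\Omega$ have all $\ell_{ij}>0$, so their orbits are free of collisions.

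### The interior

We need to know that $\Omega$ has a large interior and a negligible boundary. We compose $\Phi$ with suitable polynomial maps, in the spirit of the regularity arguments of Refs. [10,14].

Let $x=(a^0,b^0)\in\Omega$ with $X(a^0)\ne0$ and $b^0\ne0$, and put $E=|x|^2$. Take $a'$ in a fixed small ball about $a^0$, a unitary matrix $U$, and $0<s<1$. Put

$$b'=sU^{-1}b^0,\qquad\delta=|a'-a^0|+\|U-1\|,\qquad r=|a-a'|.$$

Let $\kappa(a)$ be $X(a)$ times the first order Taylor polynomial of $1/X$ at $a'$. Then $X$ divides $\kappa$, and $|\kappa-1|\le Cr^2(1+r)^M$. Define

$$Ty=\left(a+\kappa(a)(a^0-a'),\ s^{-1}\left[b+\kappa(a)(U-1)b\right]\right),$$

and let $T_0$ be the same map with $\kappa$ replaced by $1$. Since $Xb_k\in\mathcal R$, the components of $w(Ty)$ lie in $\mathcal R$. So $T$ acts polynomially on $w$-space. Moreover

$$T(a',b')=x,\qquad|Ty-T_0y|\le\delta\,|\kappa-1|\,(1+|T_0y|).$$

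With $t=\max(|T_0y|,\sqrt E/2)$ this gives $|Ty|\le t(1+C\delta|\kappa-1|)$. Using $\log\sigma\le\sigma-1$ and $\log\frac14<-1$, we find

$$E\left[1+\log\frac{|Ty|^2}{E}\right]\le|T_0y|^2+\epsilon(\delta)r^2,$$

where

$$\epsilon(\delta)=\sup_{r>0}\frac{2E}{r^2}\log\left(1+C\delta r^2(1+r)^M\right).$$

This supremum is finite and independent of $s$, and it tends to zero with $\delta$.

The function $L(a)=|a|^2-s^2|a+a^0-a'|^2-(1-s^2)r^2$ is affine. Therefore

$$v=s^2E\left[1+\log\frac{\Phi(Ty)}{E}\right]+L(a)$$

is psh in $w$. It satisfies

$$v\le|y|^2-\left(1-s^2-s^2\epsilon(\delta)\right)r^2,$$

with equality at $y=(a',b')$. Consequently $(a',b')\in\Omega$ whenever $s^2(1+\epsilon(\delta))\le1$.

For $0<s_0<1$, every point near $(a^0,s_0b^0)$ has this form with $\delta$ small and $s$ near $s_0$. For points near $(a^0,0)$ we take $x=(a^0,\bar a^0)$, $U$ arbitrary and $s$ small. The points $(a',0)$ themselves are collective. We have shown:

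**Lemma 1.** *If $(a,b)\in\Omega$ and $X(a)\ne0$, then $(a,sb)$ is an interior point of $\Omega$ for $0\le s<1$.*

When $X(a)\neq0$, the boundary of $\Omega$ thus meets each ray $s\mapsto(a,sb)$ at most once. So the boundary has measure zero. Also, $\Omega\cap T^*Q$ lies in the closure of the interior.

## IV. Classical Limit

For $f\in C_c^\infty(T^*Q)$ let $\hat f$ be its Weyl quantisation, multiplied on both sides by a cutoff in $C_c^\infty(Q)$ that equals one near the projection of the support. The choice of cutoff matters only at order $O(\hbar^\infty)$. We use the standard semiclassical calculus [15]. Let $\Pi$ be the projection on the closed span of all $\psi_F$, $F\in\mathcal R$.

### Transfer to phase space

Take normalised $F=F_\hbar\in\mathcal R$ of degree at most $C/\hbar$. Homogeneous components of $F$ are orthogonal on each sphere. For a component of degree $n$, the variable $|y|^2/\hbar$ has a Gamma distribution of shape $n+\gamma M+2N$. Hence, along a subsequence, $\nu_F$ converges with all its moments to a probability measure $\nu$ of compact support. We compare $\nu$ with a semiclassical measure $\mu$ of $\psi_F$ on $T^*Q$.

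We have $z_k=A_k^\dagger+B_k$. For any polynomial $P$, Eqs. (3) and (4) and integration by parts in $b$ give

$$\|P(z,B)u_F\|^2=\int|P(a+\bar b,\bar b)|^2d\nu_F+O(\hbar).$$

Take $P=P_1(z)P_0(B)$ and polarise in $P_1$. This shows that the moments of the positive measure $(\pi\hbar)^{-N}|P_0(B)u_F|^2e^{-|z|^2/\hbar}dz$ converge to those of the $z$-marginal of $|P_0(\bar b)|^2\nu$. The limit has compact support, so the convergence is also weak.

On the support of $\chi\in C_c^\infty(Q)$, the operator $B_k$ acts on $\psi_F$ as a semiclassical differential operator with symbol $\bar b_k=(z_k+ip_k)/2$. The $B_k$ form an elliptic system, and all $\|P_0(B)u_F\|$ are bounded. So $\psi_F$ is locally bounded in every semiclassical Sobolev space, and we may pass to the limit:

$$\int\chi(z)|P_0(\bar b)|^2d\mu=\int\chi(z)|P_0(\bar b)|^2d\nu .$$

Polarise in $P_0$. For $\chi\ge0$, the $b$-marginals of $\chi\mu$ and $\chi\nu$ then have the same moments, and the second has compact support. They therefore coincide. Since $(z,b)$ are coordinates on phase space,

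$$\mu=\nu\quad\text{on }T^*Q.\tag{9}$$

### Outside the cone

Let $F$ be normalised. The function $y'\mapsto|X(a')|^{2\gamma}|F(y')e^{-(y'-y)\cdot\bar y/\hbar}|^2$ is psh. Averaging it against a Gaussian centred at $y$ gives $|X|^{2\gamma}|F|^2\le e^{|y|^2/\hbar}$. So $\hbar\log(|X|^{2\gamma}|F|^2)$ belongs to $\mathcal P$, and

$$|X|^{2\gamma}|F|^2e^{-|y|^2/\hbar}\le e^{-(|y|^2-\Phi(y))/\hbar}.\tag{10}$$

Since $|y|^2-\Phi$ is lower semicontinuous, every limit $\nu$ is supported in $\Omega$.

Suppose that $\operatorname{supp}f$ does not meet $\Omega$, but that $\|\hat f^*\Pi\|$ stays away from zero along a sequence of values of $\hbar$. The operator $H_\gamma\hat f$ is uniformly bounded, so energies above $C$ contribute only $O(1/C)$ to this norm. Hence there are normalised $F$ of degree at most $C/\hbar$ for which $\|\hat f^*\psi_F\|$ stays away from zero. By (9), $\int|f|^2d\nu>0$, which is a contradiction. Therefore

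$$\|\Pi\hat f\|\to0\qquad\text{if }\operatorname{supp}f\cap\Omega=\emptyset.\tag{11}$$

### Inside the cone

We use Hörmander's estimate ([16], Theorem 4.4.2). If $\varphi$ is psh on $\mathbb C^n$ and $g$ is a $\bar\partial$-closed $(0,1)$-form, then $\bar\partial r=g$ has a solution with

$$\int|r|^2e^{-\varphi}(1+|w|^2)^{-2}dw\le\int|g|^2e^{-\varphi}dw,$$

provided the right side is finite.

Let $x=(a^0,b^0)$ be an interior point of $\Omega$. Put $e_x(y)=e^{(y\cdot\bar x-|x|^2/2)/\hbar}$, so that $|e_x|^2e^{-|y|^2/\hbar}=e^{-|y-x|^2/\hbar}$. Let $\chi(y)$ be supported in a small ball in the interior of $\Omega$, with $\chi=1$ for $|y-x|\le\delta$. Choose a branch of $X(a)^{-\gamma}$ on this ball. On $w$-space we take

$$g=\bar\partial(\chi X^{-\gamma}e_x),\qquad\varphi=(\hbar^{-1}-1)\Phi+\log|X|^2 .$$

On the support of $g$ we have $\Phi=|y|^2$, so the right side of the estimate is $O(e^{-\delta^2/\hbar})$. On the left we use $dw=|X|^2dy$ and $\Phi\le|y|^2$. The spare factor $e^{|y|^2}$ absorbs any polynomial, and we obtain

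$$\int(1+|y|^2)|X|^{2\gamma}|r|^2e^{-|y|^2/\hbar}dy\le Ce^{-\delta^2/\hbar}.$$

The function $F=\chi X^{-\gamma}e_x-r$ is entire in $w$. Its homogeneous components lie in $\mathcal R$, and they are orthogonal for this weight. By truncating the series we may assume $F\in\mathcal R$. Then, for some $c>0$,

$$\int(1+|y|^2)\left|d\nu_F-(\pi\hbar)^{-2N}e^{-|y-x|^2/\hbar}dy\right|=O(e^{-c/\hbar}).\tag{12}$$

All constants are uniform for $x$ in a compact subset of the interior.

The right side of (5) vanishes for the Gaussian in (12). So for our $F$ it is $O(e^{-c/\hbar})$. Put $z^0=a^0+\bar b^0$ and

$$u_F=G\,\exp\left[\left(\bar a^0\cdot z+\bar b^0\cdot\bar z-\tfrac12|z^0|^2\right)/\hbar\right].$$

With respect to the probability measure $(\pi\hbar)^{-N}e^{-|z-z^0|^2/\hbar}dz$, the norm of $G$ is exponentially close to one. By (5), the norm of $\nabla G$ is exponentially small.

This Gaussian measure, restricted to any convex set, satisfies the Poincaré inequality with constant $\hbar/2$ [17]. We apply it twice. Applied to the single valued function $|G|$ on $\mathbb C^N$, it shows that $|G|$ is exponentially close to $1$ in mean square. Applied to a branch of $G$ on a ball about $z^0$ in $Q$, it shows that $G$ is exponentially close to a constant there. So, up to a phase and an exponentially small error, $\psi_F$ is the ordinary coherent state at $x$, cut off to this ball and multiplied by $e^{-i\gamma\Theta}$.

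Now let $f$ have small support in the interior of $\Omega$, and expand $e^{i\gamma\Theta}\hat f\psi$ in coherent states. Those centred outside a small neighbourhood of $\operatorname{supp}f$ contribute $O(\hbar^\infty)\|\psi\|$. The others, after the cutoff and multiplication by $e^{-i\gamma\Theta}$, are exponentially close to the range of $\Pi$. A partition of unity gives

$$\|(1-\Pi)\hat f\|=O(\hbar^\infty)\qquad\text{if }\operatorname{supp}f\subset\operatorname{int}\Omega.\tag{13}$$

### Volume

Take $\gamma=0$ and a homogeneous orthonormal basis $F_j$ of $\mathcal R$. The function

$$D_\hbar(y)=\sum_j|F_j(y)|^2e^{-|y|^2/\hbar}$$

is the squared norm of the projection of $e_y$ on the closure of $\mathcal R$. So $D_\hbar\le1$. It tends to $0$ outside $\Omega$ by (10), and to $1$ in the interior by the construction above.

The generators of $\mathcal R$ have degrees $1,\dots,1$ and $1,2,\dots,N$. With $\sigma=1/(1+\hbar)$ this gives

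$$\frac1{(\pi\hbar)^{2N}}\int D_\hbar e^{-|y|^2}dy=\frac{\sigma^{2N}}{(1-\sigma)^N\prod_{l=1}^N(1-\sigma^l)}\sim\frac{\hbar^{-2N}}{N!}.$$

The boundary of $\Omega$ is null, so dominated convergence yields

$$\pi^{-2N}\int_\Omega e^{-|y|^2}dy=\frac1{N!}.\tag{14}$$

Since $\Omega$ is a cone, it fills this fraction of every energy shell.

### Identical anyons

The projection $\Pi$ commutes with permutations, so (11) and (13) restrict to symmetric functions. The map that defines $\mathcal E_-$ acts on phase space by $(a,b)\mapsto(\bar b,\bar a)$. We therefore set $\Omega_+=\Omega$ and $\Omega_-=\{(a,b):(b,a)\in\Omega\}$. Let $\Pi_\pm$ be the projection on $\mathcal E_\pm$.

**Theorem 1.** *Let $N\ge2$ and $0<\alpha<2$. Each cone $\Omega_\pm$ fills the fraction $1/N!$ of every energy shell. For symmetric $f\in C_c^\infty(T^*Q)$ the following hold as $\hbar\to0$.*

*(a) If $\operatorname{supp}f\cap\Omega_\pm=\emptyset$, then $\|\Pi_\pm\hat f\|\to0$. Thus every semiclassical measure of states in $\mathcal E_\pm$ is supported in $\Omega_\pm$.*

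*(b) If $\operatorname{supp}f\subset\operatorname{int}\Omega_\pm$, then $\|(1-\Pi_\pm)\hat f\|=O(\hbar^\infty)$. Thus no semiclassical measure of missing states gives weight to the interior of either cone.*

*(c) For every $x\in\Omega_\pm\cap T^*Q$ there is a sequence of normalised eigenfunctions $\psi\in\mathcal E_\pm$ with energies tending to $|x|^2$ and*

$$\langle\psi,\hat f\psi\rangle\to\frac1{2\pi}\int_0^{2\pi}f(e^{it}x)\,dt .$$

*(d) The exact states are equidistributed on the cone:*

$$N!\,(\pi\hbar)^{2N}\operatorname{Tr}(\Pi_\pm\hat f)\to\int_{\Omega_\pm}f\,dy .$$

*The same formula holds for the missing states and the complement of $\Omega_+\cup\Omega_-$.*

Parts (a) and (b) have been proved above. For the other two it is enough to treat $\mathcal E_+$.

For (c), first let $x$ be interior, and symmetrise the polynomial $F$ of (12). The $N!$ images of $x$ are distinct, so the new measure $\nu_F$ concentrates on them. Let $d(y)$ be the distance from $y$ to the union of their orbits. Then $\int d^2\,d\nu_F\to0$, while the total mass tends to $N!$.

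Homogeneous components are orthogonal for any weight invariant under the flow. So one component, after normalisation, also satisfies $\int d^2\,d\nu\to0$. It gives an eigenfunction with energy tending to $|x|^2$. Its measure is invariant under the flow and under permutations, and hence tends to the uniform measure on these orbits. Eq. (9) now gives (c). Boundary points follow from Lemma 1 by a diagonal argument.

For (d), note that permutations have no fixed points in $Q$. The trace of $\hat f$ over all symmetric states is therefore asymptotic to $(\pi\hbar)^{-2N}\int f\,dy/N!$. Split $f=f_1+f_2+f_3$ inside its support, with $f_1$ supported in the interior of $\Omega$, $f_2$ supported outside $\Omega$, and $\|f_3\|_{L^2}$ small. This is possible because the boundary is null.

Choose a fixed $g\in C_c^\infty(T^*Q)$ equal to one near $\operatorname{supp}f$. Then $\hat f_j=\hat f_j\hat g+O(\hbar^\infty)$ in trace norm, and $\hat g$ has trace norm $O(\hbar^{-2N})$. Parts (a) and (b) settle $f_2$ and $f_1$. The Hilbert–Schmidt inequality bounds the contribution of $f_3$ by $C\hbar^{-2N}(\|f_3\|_{L^2}+o(1))$. This proves (d) for the exact states, and subtraction proves it for the missing states.

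### Comparison with the earlier pictures

By Lemma 1, the collective orbits with $|\lambda|<1$ lie in the interior of $\Omega$. For $N\ge3$ they are a null subset of it. We now show that for $N\geq3$ the cone is also strictly smaller than the region (7).

Write $\ell_{ij}=\vec r_{ij}\cdot\vec s_{ij}$, where $\vec s_k$ is the velocity turned through a right angle. Under the measure in (14), the $\vec r_k$ and $\vec s_k$ are independent Gaussian vectors. By symmetry, the identity permutation maximises $\sum_k\vec r_k\cdot\vec s_{\sigma(k)}$ with probability $1/N!$. Comparison with transpositions shows that this event implies (7).

The converse fails on an open set. Let the $\vec r_k$ form a regular polygon centred at the origin, and let $\vec s_k$ be $\vec r_k$ turned through an angle between $\pi/N$ and $\pi/2$. All $\ell_{ij}$ are then positive, but a cyclic shift increases the sum.

So the region (7) has measure greater than $1/N!$. *For $N\ge3$ there is an open set of orbits on which all pairs rotate in the same sense, but which carry only missing states.*

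## V. Three Anyons

### Reduction

We first note a symmetry that holds for every $N$. At $\gamma=0$, multiplication by $\sum a_k$, $c_0$ and $c_1$ preserves $\mathcal R$. So do the adjoints of these operators, and so does the Hamiltonian. Polynomials are analytic vectors for these operators, so the unitary groups they generate commute with $\Pi$.

Classically these groups translate the centre of mass and act by $SL(2,\mathbb R)$ on the pair $(z,p)$. They preserve the $\ell_{ij}$. Weyl quantisation is covariant under them, so (11) and (13) show that they preserve the interior of $\Omega$.

In the centre of mass frame let

$$J=\frac1N\sum_{i<j}\ell_{ij},\qquad\Lambda^2=\sum_k|\vec r_k|^2\sum_k|\vec p_k|^2-\Big(\sum_k\vec r_k\cdot\vec p_k\Big)^2=|y|^4-4|c_1|^2 .$$

These are the angular momentum and the square of the hyperangular momentum, and both are invariant. If $\Lambda>0$, we can move $y$ to a point with $\sum a_k=c_0=c_1=0$. There $\Lambda=|y|^2$ and $J=|a|^2-|b|^2$. Put

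$$q=J/\Lambda,\qquad\tau=(1-q)/2=|b|^2/|y|^2 .$$

Eq. (8) says that $q\ge1/3$ in the interior of $\Omega$. For $N=3$ this agrees with the threshold in the exact multiplicities of Ref. [8].

Now let $N=3$ and $\omega=e^{2\pi i/3}$, and write

$$\sqrt3\,a_k=\omega^ka_++\omega^{-k}a_-,\qquad\sqrt3\,b_k=\omega^{-k}b_++\omega^kb_- .$$

The condition $c_1=0$ means that $(a_+,a_-)\propto(\zeta,1)$ and $(b_+,b_-)\propto(1,-\zeta)$ for some $\zeta$ on the Riemann sphere. Also $\sqrt3\,c_2=a_+^2b_-+a_-^2b_+$. With $\rho e^{i\theta}=2\zeta/(1+|\zeta|^2)$, the three pair angular momenta are $\Lambda[q-\rho\cos(\theta+2\pi k/3)]$.

Consider the open set $\mathcal C$ defined by

$$\ell_{12},\ell_{13},\ell_{23}>0,\qquad4\,\ell_{12}\ell_{13}\ell_{23}>(\Lambda+J)\max(\Lambda-2J,0)^2.\tag{15}$$

We shall show that $\Omega$ is its closure.

For $q\ge1/2$, the set $\mathcal C$ is the sphere with three non-overlapping caps removed, each of relative area $\tau$. For $q\le1/3$ it is empty, by the inequality of arithmetic and geometric means. In both ranges, (7) and (8) show that the interior of $\Omega$ lies in $\mathcal C$ up to a null set.

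It remains to treat $1/3<q<1/2$. Put $\beta=3q-1$. The last inequality in (15) then reads

$$\beta-(1+\beta)\rho^2>\rho^3\cos3\theta.\tag{16}$$

### A conformal map

Put $\xi=\zeta^3$ and $s=4\eta(1-\eta)$, and consider the curve

$$4(1-\eta)^3\xi^2-[\beta-(1+\beta)s]\,\xi+4\eta^3=0.\tag{17}$$

Its discriminant in $\xi$ is $(1-2\eta)^2R^2$, where $R^2=s^2-(2\beta+\beta^2)s+\beta^2$. The zeros of $R^2$ satisfy $0<s_1<s_2<1$.

Let $\mathcal D$ be the $\eta$-sphere with the two real slits $s_1\le s\le s_2$ removed. On $\mathcal D$ choose the branch with $R\sim s$ at infinity, and the root

$$\xi(\eta)=\frac{\beta-(1+\beta)s-(1-2\eta)R}{8(1-\eta)^3}.$$

This function satisfies

$$\xi(\eta)\xi(1-\eta)=1,\qquad\xi(0)=\beta/4,\qquad\xi=1+3\tau/\eta+O(\eta^{-2})\ \text{ at infinity}.$$

By (17), zeros and poles could occur only at $\eta=0$ or $\eta=1$. So $\xi$ is holomorphic and has no zeros in $\mathcal D$.

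On a slit the two roots are complex conjugates, so $|\xi|^2=\eta^3/(1-\eta)^3$. This means that $\eta=|\zeta|^2/(1+|\zeta|^2)$ and $s=\rho^2$. The formula for the sum of the roots then says that equality holds in (16).

Along a slit $|\xi|$ is monotone. The root $\xi$ is positive at $s_1$, negative at $s_2$, and not real in between. So the two edges of each slit are mapped bijectively onto a Jordan curve around $0$. One curve lies inside the unit circle and the other outside. By the argument principle, $\xi$ maps $\mathcal D$ conformally onto the ring between them.

Let $\mathcal U$ be the corresponding band about the equator of the $\zeta$-sphere. Its boundary is the whole set of equality in (16) off the equator, because equality forces the discriminant to be nonpositive. Hence (16) holds exactly on the two polar discs outside $\overline{\mathcal U}$. On these discs the product of the $\ell_{ij}$ is positive, and each $\ell_{ij}$ is positive at the poles. So the two discs make up $\mathcal C$.

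Using the inverse map $\eta(\xi)$, define a function $V$ on $\mathcal U$ by

$$dV=2\,\mathrm{Re}\left[\left(\frac{|\zeta|^2}{1+|\zeta|^2}-\eta(\zeta^3)\right)\frac{d\zeta}\zeta\right].$$

This form is closed and vanishes on $\partial\mathcal U$. The form $\eta\,d\zeta/\zeta$ has the real residue $\tau$ at each cube root of unity. So $V$ is single valued. The symmetry $\zeta\to1/\zeta$ allows us to take $V=0$ on both boundary curves. Therefore

$$V=\tau\mathcal G-\mathcal H,\qquad\mathcal H=g-\log(1+|\zeta|^2).$$

Here $g$ is the harmonic function with boundary values $\log(1+|\zeta|^2)$. The function $\mathcal G$ is the sum of the Green functions of $\mathcal U$ with singularities $-\log|\zeta-\omega^k|^2$. Since $dV$ vanishes on the boundary, Green's formula shows that $\mathcal U$ has relative area $3\tau$.

We also need that $V>0$ in $\mathcal U$. Otherwise $V$ has an interior minimum with $V\le0$. At that point $\eta=|\zeta|^2/(1+|\zeta|^2)$. The roots of the real equation (17) then multiply to $|\xi|^2$, so they are conjugate and the discriminant is nonpositive. In $\mathcal D$ this forces $\eta=1/2$ and $\xi=-1$.

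Let $\eta$ increase from the end of the left slit to $1/2$. Along this path $\xi$ is negative and is the root of larger modulus, so $|\zeta|^2/(1+|\zeta|^2)>\eta$. Also $|\zeta|$ increases. Hence $V$ increases from zero and is positive at $\xi=-1$, which is a contradiction.

### Exclusion of the band

Suppose that a reduced interior point $x=(a^0,b^0)$ of $\Omega$ has $\zeta=\zeta_0\in\mathcal U$. By (7), $\zeta_0^3\neq1$. Choose multivalued meromorphic functions $m_1,m_2$ on $\mathcal U$ with $|m_1|^2=e^{-g}$ and $|m_2|^2=e^{\mathcal G}$. Define $y(\zeta)$ by

$$(a_+,a_-)=|a^0|\,m_1\,(\zeta,1),\qquad(b_+,b_-)=|b^0|\,m_1m_2\,(1,-\zeta).$$

Then $c_0=c_1=0$, and $c_2\propto m_1^3m_2(1-\zeta^3)$ has no poles. So $w(y(\zeta))$ is locally holomorphic. Its branches differ only by phase rotations of $a$ and $b$. Hence $\Phi(y(\zeta))$ is single valued and subharmonic. On the boundary $|y(\zeta)|=|x|$, so

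$$\Phi(y(\zeta_0))\le|x|^2.$$

On the other hand, the function $(t_1,t_2)\mapsto\Phi(e^{t_1/2}a^0,e^{t_2/2}b^0)$ is convex, because $\Phi$ is psh and invariant under phase rotations. It touches $e^{t_1}|a^0|^2+e^{t_2}|b^0|^2$ from below at the origin. It is therefore at least $|x|^2+t_1|a^0|^2+t_2|b^0|^2$.

Up to phases, $y(\zeta_0)$ corresponds to $t_1=-\mathcal H$ and $t_2=\mathcal G-\mathcal H$. This gives

$$\Phi(y(\zeta_0))\ge|x|^2\,(1+V(\zeta_0))>|x|^2,$$

a contradiction. So for every $q$ the interior of $\Omega$ lies in $\mathcal C$ up to a null set.

### Equality of the volumes

The Gaussian measure is invariant under $U(2)$ acting on the relative coordinates. So $\zeta$ is uniform on the sphere and independent of $q$.

Before the reduction, in the centre of mass frame, put $j=J/|y|^2$ and $t=|c_1|^2/(|a|^2|b|^2)$. These are independent. The variable $j$ has density $\frac34(1-j^2)$, and $t$ is uniform on $[0,1]$. Since $q=j/\sqrt{1-(1-j^2)t}$,

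$$\mathrm{Prob}(0<q\le q_0)=\tfrac34\int_0^{q_0}\left(1-j^2/q_0^2\right)dj=q_0/2 .$$

So $\tau$ is uniform on $[0,1]$, and $\mathcal C$ has measure

$$\int_0^{1/3}(1-3\tau)\,d\tau=\tfrac16 .$$

By (14) this is also the measure of $\Omega$. The open sets $\mathcal C$ and $\operatorname{int}\Omega$ thus differ by a null set, and so they have the same closure. With Lemma 1 we obtain:

**Theorem 2.** *For three anyons, $\Omega_+\cap T^*Q$ is the closure in $T^*Q$ of the region (15). The cone $\Omega_-$ is obtained by reversing the signs of all the angular momenta.*

For comparison, the sphere average of $\max_k\rho\cos(\theta+2\pi k/3)$ is $3\sqrt3/8$. So the region (7) has measure $\frac12-\frac{3\sqrt3}{16}\approx0.175$, against $\frac16\approx0.167$ for $\Omega$.

## VI. Summary and Conclusions

We have established two properties of the many anyon system.

(1) The exact solutions come from two definite cones of classical orbits, each of relative volume $1/N!$. The cones are the same for all values of the statistics. Every orbit in them is reached by exact eigenstates, and no other orbit is.

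(2) The missing states fill the rest of phase space and avoid the interior of the cones. This holds for every sequence of missing states, with no exceptional subsequence.

The collective orbits of Ref. [5] belong to the cones. For $N\ge3$, however, the complete exact families carry internal motion in all degrees of freedom.

The division is also finer than the one made by collisions, which is the source of pseudo-integrability. Every orbit with all $\ell_{ij}>0$ can be deformed into a rigid rotation without a collision, by letting $b\to0$. Yet for $N\ge3$ an open set of these orbits carries no exact state.

For $N\ge4$ the cone is characterised by the extremal problem (6), and we have not found a closed form for its boundary. The results locate the missing states in phase space but do not give their energies.
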